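\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\vv}{\mathrm{virt}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\ncd}{ncd}
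\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\title{Virtual push-forwards without virtual smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a proper morphism $p:F\to G$ of Deligne--Mumford stacks with compatible perfect obstruction theories, we give a formula for $p_*(\gamma\cap[F]^{\vv})$ in the Chow group of $G$. The relative obstruction theory need not be perfect. We deduce that Manolache's virtual push-forward theorem holds as long as perfectness fails in high enough codimension in the intrinsic normal cone of $G$. The bound is sharp, and codimension in $G$ itself cannot be used instead. We give applications to stable maps and to stable quotients.
\end{abstract}

\tableofcontents

\section{Introduction}
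A proper morphism between varieties of the same dimension takes the fundamental class of the source to a multiple of that of the target. For the virtual classes of \cite{lt,bf} this can fail even for a birational morphism of smooth varieties. Give $G=\pp^c$ the obstruction bundle $\OO^{\oplus c}$, and give the blow-up $p:F\to G$ of a point, with exceptional divisor $E$, the obstruction bundle $\OO(-E)^{\oplus c}$. The two theories are compatible and agree away from $E$, and yet
\begin{equation}\label{first}
[G]^{\vv}=0,\qquad p_*[F]^{\vv}=p_*(-E)^c=-[\mathrm{pt}].
\end{equation}

Let now $p:F\to G$ be any proper morphism of stacks with compatible perfect obstruction theories, and let $k$ be the difference of the virtual dimensions. Manolache's theorem \cite{vpf} concerns virtually smooth $p$. This means that the relative obstruction theory is perfect, or equivalently that the map of obstruction sheaves $\Ob_F\to p^*\Ob_G$ is surjective. The theorem says that for such $p$ and connected $G$
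\begin{equation}\label{strong}
p_*(\gamma\cap[F]^{\vv})=
\begin{cases}
0&\text{if }\gamma\in A^{<k}(F),\\
n[G]^{\vv}\ \text{ for some }n\in\Q&\text{if }\gamma\in A^{k}(F).
\end{cases}
\end{equation}
She proved this in homology, and Qu \cite{qu} obtained it in Chow groups.

Our aim is to do without virtual smoothness. For $y\in G$, let $\Sigma_y$ be the set of hyperplanes in the obstruction space at $y$ which contain the image of the obstruction space at some point of $p^{-1}(y)$. Put $\Delta_c=\{y:\dim\Sigma_y\geq c-1\}$, and let $\fC_G$ be the intrinsic normal cone of $G$. We prove in Theorem \ref{main} that \emph{for connected $G$, formula \eqref{strong} holds in $A_*(G)$ whenever}
\begin{equation}\label{star}
\codim\bigl(\fC_G|_{\Delta_c},\,\fC_G\bigr)>c\qquad\text{for all }c\geq1.
\end{equation}
Virtual smoothness is the case in which every $\Delta_c$ is empty. The criterion comes from a formula valid for every $p$ and for $\gamma$ of every degree (Theorem \ref{formula}). It writes the push-forward as the sum of a term coming from $\fC_G$ and a correction coming from the sections of $\fC_G$ by the hyperplanes in $\Sigma$. When $F$ and $G$ have enough vector bundles, we compute the push-forward from one explicit cycle class (Theorem \ref{closed}).

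Example \eqref{first} shows that none of the inequalities \eqref{star} can be relaxed. For a smooth variety $G$ we show that the classes allowed by the formula are exactly those spanned by push-forwards. One would like to replace \eqref{star} by the simpler condition $\codim(\Delta_c,G)>c$, which is equivalent to it for smooth $G$. This is not possible: \eqref{strong} can fail when $G_{\mathrm{red}}=\pp^n$ and $\Sigma$ is a single point, for any $n\geq2$ (Proposition \ref{exotic}).

In \cite{vpf} the theorem is applied to smooth fibrations over $\pp^r$. We obtain a vanishing theorem for the virtual classes of spaces of stable maps under an \emph{arbitrary} morphism to a homogeneous variety. We also show that, for stable maps and stable quotients to a complete intersection in genus zero, \eqref{star} holds when the Fano index is at least two.

\medskip
The push-forward property goes back to Gathmann \cite{ga}; see \cite{bcm} for a survey. The results of \cite{lai,vpf,qu}, the derived formalism of \cite{khan} and Costello's formula \cite{hw} all rest on virtual pull-backs for perfect relative theories. Pull-backs for certain theories of amplitude $[-2,0]$ appear in \cite{zhou}. The idea of pushing forward to the cone of $G$ and counting dimensions there is due to Lai \cite{lai}, who used it in the virtually smooth case. Our Lemma \ref{refined} is the argument of Kim, Kresch and Pantev \cite{kkp}, with attention to supports. The closed formula uses the localized Gysin map of Kiem and Li \cite{kl}, and for smooth $G$ it amounts to their localization by a cosection. In derived geometry, the cone over $\Sigma$ is the Arinkin--Gaitsgory bound for the singular support of $p_*\OO_F$ \cite{ag}, and a homology theory with such supports has been defined by Schefers \cite{sch}. We use neither of these two theories.

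\section{Background}
\paragraph{Notation and conventions.}
All stacks are of finite type over $\C$, and Deligne--Mumford (DM) stacks are separated. We set $\dim\emptyset=-\infty$. For a coherent sheaf $\mathcal F$, the stack $\pp(\mathcal F)=\operatorname{Proj}\operatorname{Sym}\mathcal F$ parametrizes hyperplanes in the fibers of $\mathcal F$.

Chow groups have rational coefficients. For a DM stack $F$, the ring $A^*(F)$ is the operational Chow ring \cite{f,v}; we only let it act on DM stacks. Our Artin stacks have affine stabilizers, and we use Kresch's Chow groups \cite{k}, with their flat pull-backs, Gysin maps and excision sequence. Pull-back along an affine bundle or a vector bundle stack is an isomorphism. For a vector bundle stack $\fE$ its inverse is written $0^!_{\fE}$, and we also apply it to classes on closed substacks of $\fE$. Chow groups vanish above the dimension of the stack, and the top one is freely generated by the components of that dimension. Proper morphisms of DM type have push-forwards, which commute with these pull-backs and are surjective for surjective morphisms \cite[Appendix B]{bs}.

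\subsection{Obstruction theories}
Let $E_F\to L_F$ be a perfect obstruction theory of constant rank $\vd F$ on a DM stack $F$. By \cite{bf} it gives closed embeddings
\[
\fC_F\subset\fN_F\subset\fE_F=h^1/h^0(E_F^\vee)
\]
of the intrinsic normal cone and the intrinsic normal sheaf. The stack $\fC_F$ has pure dimension $0$, and $[F]^{\vv}=0^!_{\fE_F}[\fC_F]$. We put $\Ob_F=h^1(E_F^\vee)$. A smooth $F$ \emph{with obstruction bundle} $W$ is one with $E_F=W^\vee[1]\oplus\Omega_F$; then $[F]^{\vv}=c_{\mathrm{top}}(W)\cap[F]$.

\begin{definition}
A \emph{compatible morphism} is a morphism $p:F\to G$ of DM stacks with perfect obstruction theories, together with a map $\varphi:p^*E_G\to E_F$ lying over $p^*L_G\to L_F$. We put
\[
k=\vd F-\vd G,\qquad Q=\coker(\Ob_F\to p^*\Ob_G).
\]
\end{definition}

The cone of $\varphi$ has amplitude $[-2,0]$. It has amplitude $[-1,0]$ exactly off the support of $Q$. The map $\varphi$ induces $\Psi:\fE_F\to p^*\fE_G$, which extends the natural map $\nu:\fN_F\to p^*\fN_G$.

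\'Etale locally, $p$ extends to a smooth morphism $N\to M$ of smooth schemes in which $F$ and $G$ are cut out by ideals $\mathcal I'$ and $\mathcal I$. We call this a \emph{chart}. The homomorphism $\gr_{\mathcal I}\OO_M\to\gr_{\mathcal I'}\OO_N$ shows that
\begin{equation}\label{inclusion}
\fC_F\subset\fZ:=\Psi^{-1}(p^*\fC_G).
\end{equation}

\begin{construction}\label{res}
Let $h:T\to F$ be a morphism, where $T$ has the resolution property: every coherent sheaf on $T$ is a quotient of a vector bundle. Choose a complex of vector bundles $[V_0\to V]$ in degrees $0,1$ representing $h^*p^*E_G^\vee$. By resolving and truncating $h^*E_F^\vee$, we represent $h^*\varphi^\vee$ by a map of complexes of vector bundles
\[
[W_0\to W]\longrightarrow[V_0\to V].
\]
After adding acyclic summands to the source, we may assume that $W_0\to V_0$ is surjective and $\rk W\geq\rk V$. The map $\psi:W\to V$ then has cokernel $h^*Q$.
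\end{construction}

\subsection{Virtual pull-backs}
Suppose that $Q=0$. Then $\Psi$ is smooth and surjective, and its kernel $\fE_p$ is a vector bundle stack containing $\fN_{F/G}=\ker\nu$. This defines the bivariant class $p^!$ of \cite{vpb}: for $S\to G$ with $S$ of pure dimension,
\[
p^![S]=0^!_{\fE_p}[\fC_{F\times_GS/S}].
\]
For $p$ proper and $\gamma\in A^k(F)$, let $n_\gamma(y)$ be the degree of $\gamma\cap p^![y]$ on the fiber over $y:\Spec\C\to G$. We recall the conservation of number \cite{vpf,qu}.

\begin{lemma}\label{number}
The function $n_\gamma$ is locally constant, and $p_*(\gamma\cap p^![S])=n_\gamma[S]$ for every scheme $S$ of pure dimension over $G$.
\end{lemma}
\begin{proof}
We may take $S$ integral. Then the left side is $n[S]$ for some number $n$, which does not change if we replace $S$ by a resolution. Gysin restriction to a point of the resolution shows that $n=n_\gamma(y)$ for every $y$ in the image of $S$. In particular $n_\gamma$ is constant on each irreducible component of $G$.
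\end{proof}

\subsection{Localized Gysin maps}
Let $\sigma:E\to\OO_X$ be a cosection of a vector bundle on a DM stack, with zero locus $Z(\sigma)\subset X$ and kernel $E(\sigma)\subset E$. Kiem and Li \cite[Section 2]{kl} construct a map
\[
0^!_{E,\sigma}:A_*(E(\sigma))\to A_{*-\rk E}(Z(\sigma))
\]
determined by two rules. On classes lying over $Z(\sigma)$ it is $0_E^!$. If $f:X'\to X$ is proper and $f^*\sigma$ has kernel $E'$ and image $\OO(-D)$ for an effective Cartier divisor $D$, then
\begin{equation}\label{rule}
0^!_{E,\sigma}f_*\alpha=-f_*(D\cdot0^!_{E'}\alpha)\qquad\text{for }\alpha\in A_*(E').
\end{equation}
The map commutes with proper push-forward, flat pull-back, Gysin maps and operational classes; see \cite[Section 2]{ckl} and \cite[Section 2]{kp}. It is needed only in Section \ref{explicit}.

\section{Cycles on cones}
We prove three lemmas. The first decomposes cycles along a map of vector bundles that need not be surjective. The second identifies the main term, and the third will show that its coefficient is constant.

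Let $\psi:W\to V$ be a map of vector bundles on a DM stack $T$, and let $C\subset V$ be closed. If a subbundle $H\subset V$ contains the image of $\psi$, define
\[
\psi_H^!:A_*(C\cap H)\to A_*(\psi^{-1}C)
\]
as flat pull-back to $W\times_T(C\cap H)$, followed by the top Chern class of $H$ localized by the section $(w,v)\mapsto\psi(w)-v$. This operation is bivariant over $T$. Since Gysin maps commute,
\begin{equation}\label{zero}
0_W^!\,\psi_H^!=0_H^!.
\end{equation}

\begin{lemma}\label{decomp}
Let $\rho:P=\pp(\coker\psi)\to T$. Let $H\subset\rho^*V$ be the universal hyperplane, and put $J=H\cap\rho^*C$. Every $\beta\in A_*(\psi^{-1}C)$ can be written as
\[
\beta=\psi_V^!a+\rho_*\psi_H^!b\qquad\text{with }a\in A_*(C),\ b\in A_*(J).
\]
\end{lemma}
\begin{proof}
We may assume that $T$ is reduced, and we use noetherian induction on $T$. It is enough to find $a$ and $b$ over a nonempty open substack. Indeed, if we extend them to $T$, then $\beta-\psi_V^!a-\rho_*\psi_H^!b$ comes from the complement, where the induction hypothesis applies.

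So we may assume that the image of $\psi$ is a subbundle $U\subset V$ of corank $c$. Then $\psi^{-1}C\to C\cap U$ is an affine bundle, and $\beta$ is the pull-back of a class $\epsilon\in A_*(C\cap U)$. If $c=0$, take $a=\epsilon$.

If $c>0$, then $\rho$ is a $\pp^{c-1}$-bundle, and $\rho^*\epsilon$ is a class on $\rho^*(C\cap U)\subset J$. Over this substack the section $\psi(w)-v$ takes values in $\rho^*U\subset H$. The excess intersection formula gives
\[
\psi_H^!\rho^*\epsilon=c_{c-1}(H/\rho^*U)\cap\rho^*\beta.
\]
On a fiber of $\rho$ the bundle $H/\rho^*U$ is $\Omega_{\pp^{c-1}}(1)$, whose top Chern number is $(-1)^{c-1}$. So we can take $a=0$ and $b=(-1)^{c-1}\rho^*\epsilon$.
\end{proof}

\begin{lemma}\label{refined}
Let $p$ be a compatible morphism with $Q=0$. If $\alpha\in A_k(p^*\fC_G)$ satisfies $\Psi^*\alpha=[\fC_F]$ in $A_0(\fZ)$, then $\alpha=p^![\fC_G]$.
\end{lemma}
\begin{proof}
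Let $M^\circ\to\A^1$ be the deformation of $\Spec\C$ to $\fC_G$. Let $u$ be the coordinate on $\A^1$ and $i$ the inclusion of $u=0$. Let $\fD$ be the normal cone of $F\times\A^1\to M^\circ$. By \cite[Proposition 1]{kkp}, the normal sheaf of this morphism is the stack of triples
\[
(w,v,u)\in\fN_F\times_Fp^*\fN_G\times\A^1\quad\text{with an isomorphism }\nu(w)\simeq uv.
\]
Over $u\neq0$ the cone $\fD$ is given by $w\in\fC_F$. As in the proof of \cite[Theorem 1]{kkp}, intersecting the two boundary divisors of the double deformation space in either order gives
\begin{equation}\label{double}
i^![\fD]=[\fC_{F/\fC_G}]\quad\text{in }A_0(\fD|_{u=0}).
\end{equation}

We check two facts in a chart. The first is that $v\in p^*\fC_G$ on all of $\fD$. The cone $\fD$ is a quotient of $\Spec\gr_{\mathfrak a}R$, where $R=\OO_N[u,\mathcal I/u]$ and $\mathfrak a=(\mathcal I',\mathcal I/u)$. The map $v$ is given by $f\mapsto f/u$ on $\mathcal I/\mathcal I^2$. This extends to a ring homomorphism $\gr_{\mathcal I}\OO_M\to\gr_{\mathfrak a}R$, given by $f\mapsto f/u^n$ in degree $n$, which proves the fact.

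The second is that
\begin{equation}\label{samecone}
\fC_{F/\fC_G}=\fC_{p^*\fC_G/\fC_G}\quad\text{inside }\fN_{F/G}\times_Fp^*\fC_G.
\end{equation}
Put $S=\gr_{\mathcal I}\OO_N$. The two cones are the quotients of the cones defined by the ideals $\mathcal I'S+S_+$ and $\mathcal I'S$ of $S$. As $S$ is generated in degree one, both associated graded rings are $\bigoplus_{m,n}(\mathcal I')^mS_n/(\mathcal I')^{m+1}S_n$.

Now let $\fY$ be the stack of triples $(w,v,u)\in\fE_F\times_Fp^*\fC_G\times\A^1$ with an isomorphism $\Psi(w)\simeq uv$. By the first fact, $\fD$ is a closed substack of $\fY$. The projection $\pi:\fY\to p^*\fC_G\times\A^1$ is a base change of $\Psi$, so it is smooth. Over $u\neq0$ the coordinates $(w/u,u)$ identify $\fY$ with $\fZ\times\mathbb G_m$, the map $\pi$ with $\Psi\times\mathrm{id}$, and $\fD$ with $\fC_F\times\mathbb G_m$. By hypothesis, $[\fD]-\pi^*(\alpha\times[\A^1])$ is therefore supported on $u=0$, and so it is killed by $i^!$. The fiber of $\fY$ at $u=0$ is $\fE_p\times_Fp^*\fC_G$. By \eqref{double} and \eqref{samecone}, the pull-back of $\alpha$ to this fiber is $[\fC_{p^*\fC_G/\fC_G}]$. This says that $\alpha=p^![\fC_G]$.
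\end{proof}

\begin{definition}
The \emph{normal codimension} of a closed substack $Z\subset G$ is
\[
\ncd Z=\codim(\fC_G|_Z,\fC_G)=-\dim\fC_G|_Z.
\]
\end{definition}

If $G$ is smooth, or a local complete intersection, this is the codimension of $Z$ in $G$. In general $\ncd Z\geq\vd G-\dim Z$, because $\fC_G\subset\fE_G$.

\begin{lemma}\label{conn}
If $G$ is connected and $\ncd Z\geq2$, then $G\setminus Z$ is dense and connected.
\end{lemma}
\begin{proof}
The part of $\fC_G$ over a nonempty open substack has dimension $0$, so $Z$ is nowhere dense. Suppose that $G\setminus Z$ is the disjoint union of two nonempty open substacks. Their closures $G_1,G_2$ cover $G$, and $\emptyset\neq G_1\cap G_2\subset Z$.

Take an affine scheme \'etale over $G$ and meeting $G_1\cap G_2$, and embed it in $\A^m$ with ideal $\mathcal I$. Let $\eta$ be a generic point of the preimage of $G_1\cap G_2$, and let $A=\OO_{\A^m,\eta}$. The punctured spectrum of $A/\mathcal IA$ is disconnected. The fiber of the normal cone at $\eta$ has dimension $\ell$, the analytic spread of $\mathcal IA$. By hypothesis $\ell+\dim\overline{\{\eta\}}\leq m-2$, that is, $\ell\leq\dim A-2$.

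By \cite{nr}, the ideal $\mathcal IA$ has the same radical as an ideal with $\ell$ generators. Grothendieck's connectedness theorem \cite[XIII, 2.1]{sga} says that in a complete local domain of dimension $e$, the zero locus of at most $e-2$ elements has connected punctured spectrum. Applied to the completion of $A$, it gives a contradiction.
\end{proof}

\section{Virtual push-forwards}
Throughout this section $p:F\to G$ is a proper compatible morphism.

\subsection{The push-forward formula}
\begin{definition}
The \emph{singular support} of $p$ is the image $\Sigma$ of the proper map $\pp(Q)\to\pp(\Ob_G)$. We write $\rho:\Sigma\to G$ for the projection and put
\[
\Delta_c=\{y\in G:\dim\Sigma_y\geq c-1\},\qquad\Delta=\Delta_1,\qquad\delta=\max_{c\geq1}\,(c-\ncd\Delta_c).
\]
On $\Sigma$ we have the vector bundle stack $\fH=\ker(\rho^*\fE_G\to\OO(1))$ and the cone
\[
\fJ=\fH\cap\rho^*\fC_G.
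\]
\end{definition}

The sheaf $Q$ vanishes over $G\setminus\Delta$, so $n_\gamma$ is defined there. The map $\rho^*\fC_G\to\fC_G$ has fibers of dimension $c-1$ over $\Delta_c\setminus\Delta_{c+1}$. Hence
\begin{equation}\label{dimJ}
\dim\fJ\leq\delta-1.
\end{equation}
Condition \eqref{star} says that $\delta<0$.

\begin{theorem}\label{formula}
Let $j$ be an integer and $\gamma\in A^{k-j}(F)$. There are classes $a\in A_j(\fC_G)$ and $b\in A_{j-1}(\fJ)$ such that
\[
p_*(\gamma\cap[F]^{\vv})=0^!_{\fE_G}a+\rho_*0^!_{\fH}b\qquad\text{in }A_{\vd G+j}(G).
\]
If $j=0$, they can be chosen so that $a$ restricts to $n_\gamma[\fC_G]$ over $G\setminus\Delta$.
\end{theorem}
\begin{proof}
\textit{Step 1.} By Chow's lemma there is a proper surjection $h:T\to F$ from a quasi-projective scheme. Take $\psi:W\to V$ as in Construction \ref{res}, and let $C\subset V$ be the preimage of $\fC_G$. Let $\rho':P\to T$, $H$ and $J$ be as in Lemma \ref{decomp}. Since $P=\pp(h^*Q)$, there is a proper map $P\to\Sigma$. We have affine bundles
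\[
\psi^{-1}C\to T\times_F\fZ,\qquad C\to T\times_G\fC_G,\qquad J\to P\times_\Sigma\fJ.
\]
For a class on the source of one of these, a bar denotes the unique class on the target which pulls back to it.

By \eqref{inclusion} and the surjectivity of $h_*$, there is $\beta\in A_*(\psi^{-1}C)$ with $h_*\bar\beta=[\fC_F]$ in $A_0(\fZ)$. Then $[F]^{\vv}=h_*0_W^!\beta$. Write $\beta=\psi_V^!a'+\rho'_*\psi_H^!b'$ by Lemma \ref{decomp}, with all classes homogeneous. By \eqref{zero},
\[
\gamma\cap[F]^{\vv}=h_*\Bigl(0_V^!(\gamma\cap a')+\rho'_*0_H^!(\gamma\cap b')\Bigr).
\]
Let $a$ and $b$ be the push-forwards of $\overline{\gamma\cap a'}$ to $\fC_G$ and of $\overline{\gamma\cap b'}$ to $\fJ$. Since $0^!$ commutes with proper push-forward, applying $p_*$ gives the formula.

\textit{Step 2.} Let $j=0$, and restrict everything to $G\setminus\Delta$. Now $P$ is empty and $\beta=\psi^*a'$. So $\bar\beta=\Psi^*\overline{a'}$, and hence $[\fC_F]=\Psi^*h_*\overline{a'}$. By Lemma \ref{refined},
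\[
h_*\overline{a'}=p^![\fC_G].
\]
Let $S\to\fC_G$ be a smooth surjection from an affine scheme of pure dimension, and let $a'_S$ be the pull-back of $\overline{a'}$ to $T\times_GS$. The pull-back of $\overline{\gamma\cap a'}$ is $\gamma\cap a'_S$, since the two classes agree on the affine bundle $C\times_{\fC_G}S$ over $T\times_GS$. By Lemma \ref{number}, the pull-back of $a$ to $S$ is
\[
p_*h_*(\gamma\cap a'_S)=p_*(\gamma\cap p^![S])=n_\gamma[S].
\]
As $a$ is a cycle of top dimension, this shows that $a=n_\gamma[\fC_G]$.
\end{proof}

Write $[\fC_G]=\sum m_i[\fC_i]$ with $\fC_i$ integral, and put $[G]_i=m_i\,0^!_{\fE_G}[\fC_i]$. Then $[G]^{\vv}=\sum[G]_i$. Following \cite{vpf}, we call \eqref{strong} the \emph{strong virtual push-forward property}.

\begin{theorem}\label{main}
Let $p:F\to G$ be a proper compatible morphism.
\begin{enumerate}
\item[(i)] If $j>\max(0,\dim\fJ+1)$, in particular if $j>\max(0,\delta)$, then $p_*(\gamma\cap[F]^{\vv})=0$ for all $\gamma\in A^{k-j}(F)$.
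\item[(ii)] Suppose that $\dim\fJ\leq-1$, as is the case when $\delta\leq0$. Let $\fJ_l$ be the components of $\fJ$ of dimension $-1$. For $\gamma\in A^k(F)$ there are $n_i,e_l\in\Q$ with
\[
p_*(\gamma\cap[F]^{\vv})=\sum_in_i[G]_i+\sum_le_l\,\rho_*0^!_{\fH}[\fJ_l].
\]
\item[(iii)] Suppose that $G$ is connected, $\dim\fJ<-1$ and $\ncd\Delta\geq2$. Then $p$ has the strong virtual push-forward property in $A_*(G)$, with $n=n_\gamma(y)$ for any $y\notin\Delta$. In particular, this holds if $G$ is connected and $\ncd\Delta_c>c$ for all $c\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $a$ and $b$ from Theorem \ref{formula}, and recall \eqref{dimJ}. In (i) both classes vanish for dimension reasons. In (ii) they are combinations of the $[\fC_i]$ and of the $[\fJ_l]$.

In (iii) we have $b=0$. By Lemmas \ref{number} and \ref{conn}, the function $n_\gamma$ is a constant $n$ on $G\setminus\Delta$. No component of $\fC_G$ lies over $\Delta$, so $a=n[\fC_G]$. The vanishing for $\gamma\in A^{<k}(F)$ is part (i).
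\end{proof}

\begin{remark}
It is enough to check the two inequalities of (iii) over $G\setminus Z$, where $Z$ is any closed substack of dimension at most $\vd G-2$. Indeed, $\ncd Z\geq2$, so $G\setminus Z$ is connected, and $A_i(G)=A_i(G\setminus Z)$ for $i\geq\vd G$.
\end{remark}

\subsection{A closed formula}\label{explicit}
Assume here that $F$ and $G$ have the resolution property, as spaces of stable maps do. We can then carry out Construction \ref{res} with $T=F$ and with $[V_0\to V]$ defined on $G$. Let $r=\rk V$, and let $C_F\subset W$ and $C\subset V$ be the preimages of $\fC_F$ and $\fC_G$. Let $\Lambda\subset V^\vee$ be the affine cone over $\Sigma$, including the zero section, and put
\[
I=\{(v,\xi)\in C\times_G\Lambda:\xi(v)=0\}.
\]
On the total space of $V^\vee$, the bundle $V$ has the tautological cosection $\xi$. Its zero locus is $G$ and its kernel contains $I$. So we have a map $0^!_{V,\xi}:A_*(I)\to A_{*-r}(G)$.

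\begin{construction}
On $X=F\times_GC$, with tautological point $v\in C$, consider
\[
\tilde\psi:\widetilde W=W\oplus\OO\to V,\qquad(w,u)\mapsto\psi(w)-uv.
\]
Let $\Gamma\subset\ker\tilde\psi$ be the closure of the copy of $C_F\times\mathbb G_m$ given by $w\in C_F$, $u\neq0$ and $v=\psi(w)/u$. On $X\times_GV^\vee$ the bundle $\widetilde W$ has the cosection $\sigma=\xi\circ\tilde\psi$. Its zero locus is $I_F=\{\xi\circ\psi=0,\ \xi(v)=0\}$, which $p$ maps properly to $I$. We define
\[
\mu_p=(-1)^r\,0^!_{\widetilde W,\sigma}[\Gamma\times_GV^\vee]\in A_{\vd F+r}(I_F).
\]
\end{construction}

\begin{theorem}\label{closed}
For every $\gamma\in A^*(F)$,
\[
p_*(\gamma\cap[F]^{\vv})=0^!_{V,\xi}\,p_*(\gamma\cap\mu_p).
\]
In the situation of Theorem \ref{main}(ii), the class $p_*(\gamma\cap\mu_p)$ is a cycle of top dimension on $I$. One can take $n_im_i$ and $-e_l$ to be its multiplicities along the components corresponding to $\fC_i$ and $\fJ_l$.
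\end{theorem}
\begin{proof}
\textit{Step 1.} Let $Z$ be a DM stack and $\chi:\widetilde W\to H\subset V$ a map of vector bundles on $Z$, where $H$ is a subbundle and $\rk\widetilde W>\rk H$. Regard $\alpha\in A_*(Z)$ as a class on the zero section of $V$. We claim that
\begin{equation}\label{fourier}
0^!_{\widetilde W,\xi\circ\chi}\bigl(\chi_H^!\alpha\times V^\vee\bigr)=(-1)^{\rk H}\,\alpha\times H^\perp
\end{equation}
in the Chow group of $\{\xi\circ\chi=0\}\subset V^\vee$. Here $\times$ denotes flat pull-back to a vector bundle.

The case $H=0$ is clear. Otherwise, by bivariance, we may assume that $Z$ is integral and $\alpha=[Z]$, and then replace $Z$ by the total space of $\operatorname{Hom}(\widetilde W,H)$ and $\chi$ by the universal map. Now $\{\xi\circ\chi=0\}$ is the union of $H^\perp$, of codimension $\rk H$ in $V^\vee$, and a locus of the larger codimension $\rk\widetilde W$. So the left side of \eqref{fourier} is a multiple of $[H^\perp]$.

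We compute the multiple where $\chi$ is onto $H$. There $\chi_H^![Z]=[\ker\chi]$. Blow up $H^\perp$ in $V^\vee$, with exceptional divisor $D$, and let $H'=\ker(H\to\OO(-D))$. By \eqref{rule}, the left side is the push-forward of $-c_{\mathrm{top}}(H')\cap[D]$. On the fibers of $D\to H^\perp$ the bundle $H'$ is $\Omega(1)$, so the multiple is $(-1)^{\rk H}$.

\textit{Step 2.} Let $\rho':P\to F$, $H$ and $J$ be as in Lemma \ref{decomp} for $\psi$ and $p^*C$. Then $\pp(\coker\tilde\psi)=J$; let $\tilde\rho:J\to X$ be the projection. Apply that lemma to $\tilde\psi$ and the zero section of $V$ over $X$. We get
\[
[\Gamma]=\tilde\psi_V^!a'+\tilde\rho_*\tilde\psi_H^!b',\qquad a'\in A_*(X),\ b'\in A_*(J).
\]
Intersecting with $u=1$ gives $[C_F]=\psi_V^!a'+\rho'_*\psi_H^!b'$. By \eqref{zero},
\[
[F]^{\vv}=0_V^!a'+\rho'_*0_H^!b'.
\]
On the other hand, \eqref{fourier} gives $\mu_p=a'-\hat b'$, where $a'$ lies on $\{\xi=0\}$ and $\hat b'$ is the push-forward of $b'\times H^\perp$ to $I_F$. We have $0^!_{V,\xi}a'=0_V^!a'$. Rule \eqref{rule}, for the proper map to $p^*V^\vee$ from the line bundle $H^\perp$ on $P$, gives $0^!_{V,\xi}\hat b'=-\rho'_*0_H^!b'$. Hence $[F]^{\vv}=0^!_{V,\xi}\mu_p$. Applying $\gamma$ and $p_*$ proves the formula.

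If $\dim\fJ\leq-1$, then $\dim I=\dim C=\vd G+r$, and the components of $I$ of this dimension correspond to the $\fC_i$ and the $\fJ_l$. By the same two rules, $0^!_{V,\xi}$ sends them to $0^!_{\fE_G}[\fC_i]$ and $-\rho_*0^!_{\fH}[\fJ_l]$.
\end{proof}

\subsection{Optimality}
In example \eqref{first} the loci $\Delta_1,\dots,\Delta_c$ are one point of $\pp^c$, and the others are empty. So \eqref{star} holds for every index except $c$, where it becomes an equality, and \eqref{strong} fails. Thus each inequality is sharp. For smooth targets the formula itself is optimal, for every singular support.

\begin{proposition}
Let $G$ be a smooth variety with obstruction bundle $V$. Let $\Sigma_0\subset\pp(V)$ be closed, with projection $\rho$ and universal hyperplane $H$. The classes $p_*(\gamma\cap[F]^{\vv})$, for all $\gamma$ and all proper compatible $p:F\to G$ with singular support in $\Sigma_0$, span exactly
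\[
c_{\mathrm{top}}(V)\cap A_*(G)+\rho_*\bigl(c_{\mathrm{top}}(H)\cap A_*(\Sigma_0)\bigr).
\]
\end{proposition}
\begin{proof}
One inclusion is Theorem \ref{formula}, since the cone $C\subset V$ is the zero section. For the other, let $F$ be a resolution of a subvariety of $G$, with obstruction bundle the pull-back of $V$, or a resolution of a subvariety of $\Sigma_0$, with obstruction bundle the pull-back of $H$.
\end{proof}

\begin{remark}
The number $\dim\Sigma_y+1$ cannot be replaced by the rank of $Q$. Take $G=\pp^n$, $V=\OO^{\oplus n}$ and $F=\pp(V_y)$ with obstruction bundle $H$. Then $Q$ is a line bundle lying over one point, and $p_*[F]^{\vv}=\pm[y]$, while $[G]^{\vv}=0$.
\end{remark}

Finally we show that codimension has to be measured in the cone.

\begin{proposition}\label{exotic}
For every $n\geq2$ there is a compatible morphism $p:F\to G$ of projective schemes of virtual dimension $0$ such that $G_{\mathrm{red}}=\pp^n$, the singular support is a single point, $[G]^{\vv}=0$, and $p_*[F]^{\vv}$ has degree $1$.
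\end{proposition}
\begin{proof}
We construct a morphism of quasi-smooth derived schemes; its truncation is then compatible \cite{stv}. Zero loci and fiber products in this proof are derived. On a quasi-compact separated derived scheme, a function $x$ vanishing at all points has a null-homotopic power, because $R\Gamma(\OO)[x^{-1}]=0$.

\textit{The target.} Let $M$ be the blow-up of the origin in $\A^{n+1}$, with coordinates $u_0,\dots,u_n$, and let $Y=\pp^n$ be the exceptional divisor. Let $G'\subset M$ be the zero locus of $u_1,\dots,u_n$, and put $G_m=G'\times_MmY$ for $m\geq1$. Then $G_m$ is supported on $Y$ and
\[
[G_m]^{\vv}=m\,c_n(\OO^{\oplus n})\cap[Y]=0.
\]
On the chart $M_0$ with coordinates $x=u_0$ and $y_i=u_i/u_0$, the equations of $G'$ are $xy_1,\dots,xy_n$. Let $o$ be the origin of $M_0$.

\textit{The source.} Let $N\to M_0$ be the blow-up of the line
\[
\ell=\{x+y_1=y_2=\dots=y_n=0\},
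\]
with exceptional divisor $E$. This line meets $G'$ only at $o$. The scheme $G''=G'\times_MN$ is quasi-smooth over $G'$. It is supported on $\{x=0\}\cup L$, where $L$ is the strict transform of the $x$-axis. The curve $L$ lies in the chart $N_1$ on which $E$ has equation $\epsilon=x+y_1$.

Choose $b\geq1$ such that $x^b$ is null-homotopic on $G''\setminus L$. Then the canonical section of $\OO(bE)$ on $G''\setminus L$ glues with the section $\epsilon^b-x^b+x^{b+1}$ on $G''\cap N_1$. We obtain a section $s$ of $\OO(bE)$ on $G''$. On $\{x=0\}$ it is the canonical section, while on $L$ it is $x^{b+1}$ instead of $x^b$. Its zero locus $F$ is supported on the fiber $\pp^{n-1}$ over $o$. It has virtual dimension $0$ and is quasi-smooth over $G'$.

The class $[G'']^{\vv}$ is $[L]$ plus a class on $\{x=0\}$. Hence
\[
\deg[F]^{\vv}=1+b\deg(E\cdot[G'']^{\vv}).
\]
The class $E\cdot[G'']^{\vv}$ is the Gysin pull-back of $[E]$ by the equations $u_1,\dots,u_n$. It has degree zero, because $[E]$ pushes forward to zero in $A_n(\ell)$. So $\deg[F]^{\vv}=1$.

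\textit{The morphism.} Some power $x^m$ is null-homotopic on $F$, so $F\to G'$ lifts to $G_m$. Let $G=G_{m+1}$, and let $p$ be the composition $F\to G_m\to G$. The obstruction space of $G$ at $o$ is $\C^n\oplus\C$, corresponding to the equations $xy_i$ and $x^{m+1}$. The map $G_m\to G$ acts on the last summand by $x$, which vanishes at $o$. So every obstruction space of $F$ maps into $\C^n\oplus0$. It maps onto this hyperplane because $F\to G'$ is quasi-smooth. Hence $\Sigma$ is one point.
\end{proof}

Replacing $F$ by $F\sqcup G$ makes $p$ surjective and keeps all these properties.

\section{Applications}
\subsection{Singular fibrations and Gromov--Witten invariants}
Let $\pi:X\to Y$ be any morphism of smooth projective varieties. When the target is defined, $\pi$ induces a proper compatible morphism
\[
p:F=\overline M_{g,m}(X,\beta)\to G=\overline M_{g,m}(Y,\pi_*\beta);
\]
see \cite[Section 3.1]{lai}. If $p$ sends $\tilde f:\widetilde D\to X$ to $f:D\to Y$, the map of obstruction spaces is the one induced on quotients by
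\[
H^1(\widetilde D,\tilde f^*T_X)\to H^1(\widetilde D,\tilde f^*\pi^*T_Y)=H^1(D,f^*T_Y).
\]

Let $R\subset T^*Y$ be the closed cone with fibers
\[
R_z=\{0\}\cup\bigcup_{\pi(x)=z}\ker(d\pi_x^*:T_z^*Y\to T_x^*X),
\]
and put $e=\max_z\dim R_z$. Thus $e=0$ when $\pi$ is smooth, and $e\leq1$ when $\pi$ is flat and its fibers have isolated hypersurface singularities.

\begin{proposition}
Let $Y$ be homogeneous and $g\geq1$. Then $\delta\leq e(g-1)$. Hence $p_*(\gamma\cap[F]^{\vv})=0$ whenever this class has dimension greater than $\vd G+e(g-1)$. In genus one, the vanishing in \eqref{strong} and the formula of Theorem \ref{main}(ii) hold for every $\pi$.
\end{proposition}
\begin{proof}
Let $Y_i=\{z:\dim R_z\geq i\}$. At a general point $z$ of a component of $Y_i$, generic smoothness shows that $R_z$ is conormal to that component. So $\codim Y_i\geq i$. Let $G_i\subset G$ be the closed locus of maps which send some irreducible component of the curve into $Y_i$.

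\textit{Step 1: $\ncd G_i\geq i$.} Let $A$ be a connected algebraic group acting transitively on $Y$. It acts on $G$ and on $\fC_G$. Given a stable map, choose a point on each component of the curve. The elements of $A$ which move the image of one of these points into $Y_i$ form a subset of codimension at least $i$. So the preimage of $\fC_G|_{G_i}$ under the action map $A\times\fC_G\to\fC_G$ has codimension at least $i$. The action map is smooth and surjective, and the claim follows.

\textit{Step 2: if $y=(f:D\to Y)$ is not in $G_{i+1}$, then $\dim\Sigma_y\leq ig-1$.} By Serre duality, a point of $\Sigma_y$ is given by a nonzero $\xi\in H^0(D,f^*\Omega_Y\otimes\omega_D)$ which is killed by $d\pi^*$ along some lift $\tilde f$. Since $\widetilde D\to D$ is an isomorphism over a dense open subset and $R$ is closed, $\xi$ takes values in $R\otimes\omega_D$.

Choose a point $t$ on each component of $D$ with $\dim R_{f(t)}\leq i$. As $T_Y$ is globally generated, no nonzero element of these finitely many cones annihilates $i$ general vector fields $\eta_1,\dots,\eta_i$ on $Y$. The same is then true for all $t$ in a dense open subset of $D$. So the linear map
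\[
\xi\mapsto(\xi(\eta_1),\dots,\xi(\eta_i))\in H^0(D,\omega_D)^{\oplus i}=\C^{ig}
\]
vanishes at no point of the projective set $\Sigma_y$. This gives the bound.

By Step 2, $\Delta_c\subset G_i$ for $i=\lceil c/g\rceil$. This locus is empty unless $i\leq e$, and then Step 1 gives $c-\ncd\Delta_c\leq ig-i\leq e(g-1)$. Now apply Theorem \ref{main}.
\end{proof}

The bound is attained when $X$ is a point. Then $e=\dim Y$, and $p_*[F]^{\vv}=[\overline M_{g,m}\times\mathrm{pt}]$ has dimension $\vd G+e(g-1)$.

\subsection{Stable maps and stable quotients}
Let $m\geq2$ and $d\geq1$, and consider the birational morphism of smooth connected stacks
\[
p:F=\overline M_{0,m}(\pp^r,d)\to G=\overline Q_{0,m}(\pp^r,d)
\]
constructed in \cite{mop}. A point of $G$ is a pointed curve $D$ with a line bundle $L$ and $r+1$ sections, which vanish simultaneously on a divisor $B$ away from the nodes and markings. A stable map $f:\widetilde D\to\pp^r$ over it has rational tails attached along $B$, and $f^*\OO(1)|_D=L(-B)$.

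Fix positive integers $a_1,\dots,a_s$. Let $W$ and $V$ be the vector bundles on $F$ and $G$ with fibers $\bigoplus H^0(\widetilde D,f^*\OO(a_i))$ and $\bigoplus H^0(D,L^{a_i})$. Their top Chern classes are the push-forwards of the virtual classes of stable maps and stable quotients to a complete intersection of multidegree $(a_i)$. The next statement is known from the wall-crossing formula of Ciocan-Fontanine and Kim \cite{ck}. We include it to show Theorem \ref{main}(iii) at work on a natural morphism that is not virtually smooth.

\begin{proposition}
If $\sum a_i<r$, then $p_*(c_{\mathrm{top}}(W)\cap[F])=c_{\mathrm{top}}(V)\cap[G]$.
\end{proposition}
\begin{proof}
Take $W$ and $V$ as obstruction bundles. On the universal curve over $F$, the pull-back of $L^\vee\to\OO^{\oplus(r+1)}$ factors through the subbundle $f^*\OO(-1)$, since it does so on a dense open subset. Dualizing and taking powers gives $W\to p^*V$, which makes $p$ compatible.

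At any point over $y=(D,L)$, the image of this map is $\bigoplus H^0(D,L^{a_i}(-a_iB))$. The curve has genus zero and $L(-B)$ is globally generated, so this subspace has codimension $\deg B\cdot\sum a_i$. Hence $\Delta_c$ is the locus where $\deg B\cdot\sum a_i\geq c$.

The stack $G$ is smooth over the stack of pairs $(D,L)$, with fibers open in $H^0(L)^{\oplus(r+1)}$. Having base divisor a given $B$ of degree $b$ imposes $(r+1)b$ conditions, and $B$ moves in a family of dimension $b$. So the locus $\deg B=b$ has codimension at least $rb$, and $\ncd\Delta_c\geq rc/\sum a_i>c$. Theorem \ref{main}(iii) applies. We have $n=1$ because $p$ and $W\to p^*V$ are isomorphisms over a dense open substack.
\end{proof}

\end{document}
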